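\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pa}{P_{\rm avg}}
\newcommand{\Pp}{P_{\rm peak}}

\begin{document}
\title{Dynamic Power Splitting over MIMO Fading Channels: Capacity, Optimal Policies and the Limits of Per-Antenna Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver powered by the signal it decodes must divide that signal between an information decoder and an energy harvester. Adapting this division to the fading state is known as \emph{dynamic power splitting} (DPS). Liu, Zhang and Chua found the optimal DPS policy for one transmit antenna, Gaussian inputs and no antenna noise. In this paper, we remove these three restrictions. We first consider a MIMO (multiple-input multiple-output) fading channel whose receiver may use any passive linear splitter. We determine its capacity-energy region, with and without channel knowledge at the transmitter, and give the optimal splitting and power control rules explicitly in terms of the dual variables. The converse covers all codes, as well as splitters that react to past outputs. We then turn to receivers with one splitter per antenna. For Rayleigh and Rician fading under a per-state power limit, we find their rate-energy trade-off to within a constant gap. For every channel with $d$ eigenmodes, a single beam with uniform splitting achieves at least $1/d$ of the optimal rate. Finally, we prove that no efficient method does essentially better: for every $\epsilon>0$, it is NP-hard to approximate the optimal per-antenna rate within a factor $d^{1-\epsilon}$.
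\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{adio} signals can deliver data and energy together, which makes them attractive for devices whose batteries are hard to replace. The resulting trade-off was first studied in \cite{Varshney}, \cite{Grover} for an ideal receiver that decodes and harvests the same signal. Existing circuits cannot do this, and so \cite{ZhangHo} introduced time switching and power splitting receivers for multiple-input multiple-output (MIMO) links. Time-varying splitting over a constant scalar channel with antenna noise was examined in \cite{Zhou}.

For fading channels, Liu, Zhang and Chua \cite{LZC} derived the optimal dynamic power splitting (DPS) policy and its rate-energy (R-E) region, both without and with channel state information at the transmitter (CSIT). Their analysis has one transmit antenna, takes the input to be Gaussian, and sets the antenna noise to zero. It was extended to scalar channels with interference in \cite{Hu}, where the power control with CSIT is found partly by numerical search, and to nonlinear harvesters in \cite{Kang}. With several antennas at both ends, the available results concern particular receivers. A common splitting ratio for all antennas is optimized in \cite{ZhangHo}, \cite{MishraUPS}. Each eigenmode is assigned wholly to data or wholly to energy in \cite{Timotheou}, \cite{MishraSS}. Splitting is combined with analog beamforming in \cite{Kariminezhad}. Antenna partitioning with separate data and energy transmitters is treated by approximation algorithms in \cite{Vaze}. To our knowledge, these works leave two questions open. What is the best trade-off that any splitter can achieve over a MIMO fading channel? And can the joint design of the transmit covariance and independent per-antenna ratios be solved, as it was in \cite{LZC} for one transmit antenna?

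In this paper, we answer both questions. Write $d$ for the smaller of the numbers of transmit and receive antennas. Our contributions are the following.
\begin{itemize}
\item For general passive splitters, we determine the capacity-energy region for all antenna numbers, all antenna noise powers and all fading laws of finite mean power (Proposition \ref{prop:cap}). Non-Gaussian inputs and splitters driven by past outputs do not enlarge it. Its boundary is reached by splitting each eigenmode separately, according to explicit rules (Propositions \ref{prop:nocsit} and \ref{prop:csit}). With one transmit antenna and no antenna noise, these rules reduce to those of \cite{LZC}, whose regions are thus shown to be capacity regions.
\item For per-antenna splitters with CSIT, we show that one beam with uniform power splitting (UPS) is within a factor $d$ of the optimum (Proposition \ref{prop:bf}). For Rayleigh and Rician fading with equal average and peak power limits, we find the optimal rate up to an additive constant (Proposition \ref{prop:gap}). It follows that the per-antenna restriction can cost the full factor $d$.
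\item We prove that approximating the optimal per-antenna rate within a factor $d^{1-\epsilon}$ is NP-hard (Proposition \ref{prop:hard}). Unless ${\rm P}={\rm NP}$, the per-antenna solution of \cite{LZC} therefore has no efficiently computable MIMO counterpart, and the exponent in the factor-$d$ guarantee is the best possible.
\end{itemize}

Section \ref{sec:model} describes the channel and the receiver. Section \ref{sec:region} defines the R-E regions and identifies them with the capacity-energy regions. Section \ref{sec:policy} derives the optimal policies, Section \ref{sec:antenna} treats per-antenna splitting, and Section \ref{sec:conclusion} closes with open questions. The longer proofs are in the appendices.

\section{System Model}\label{sec:model}

The transmitter (Tx) has $N$ antennas, the receiver (Rx) has $M$ antennas, and $d=\min(M,N)$. At fading state $\nu$, the channel is a matrix $H(\nu)\in\mathbb C^{M\times N}$, known at Rx, with singular value decomposition
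\begin{align}
H=\sum_{i=1}^d\sqrt{h_i}\,u_iv_i^\dagger,\qquad h_1\ge\dots\ge h_d\ge0 .
\end{align}
Here $\dagger$ is the conjugate transpose, and the argument $\nu$ is dropped where no confusion can arise. We assume only that $0<E_\nu[h_1]<\infty$, so constant channels are included. The state may contain an independent uniform variable besides $H$, which models time sharing. Logarithms are natural, $(a)^+=\max(a,0)$, and a scalar function acts on a Hermitian matrix through its eigenvalues.

The antennas deliver $Hx+z_A$, where $x$ is the input and $z_A\sim\mathcal{CN}(0,\sigma_A^2I)$ is the antenna noise, with $\sigma_A\ge0$. A passive linear splitter applies a matrix $T$ towards the information decoder and a matrix $T'$ towards the energy harvester, where $T^\dagger T+T'^\dagger T'\preceq I$. Dissipation never helps, so we assume equality and call $A=T^\dagger T$ the \emph{splitting matrix}. It can be any matrix with $0\preceq A\preceq I$. Per-antenna splitting \cite{ZhangHo}, \cite{LZC} corresponds to diagonal $A$, and UPS to $A=\alpha I$. A general $A$ is obtained by placing a unitary analog network in front of $M$ ordinary splitters.

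The decoder observes
\begin{align}
y=T(Hx+z_A)+z,
\end{align}
where $z\sim\mathcal{CN}(0,\sigma^2I)$ is independent processing noise and $\sigma>0$. Let $S$ be the transmit covariance, let $W=HSH^\dagger$, and put $\phi(\alpha)=\alpha/(\alpha\sigma_A^2+\sigma^2)$. Since $T^\dagger(\sigma_A^2TT^\dagger+\sigma^2I)^{-1}T=\phi(A)$, the mutual information for a Gaussian input and the harvested energy are
\begin{align}\label{eq:rQ}
r(W,A)=\log\det\big(I+\phi(A)W\big),\qquad Q(W,A)=\tr\big((I-A)W\big).
\end{align}
As in \cite{ZhangHo}, \cite{Zhou}, the harvester is linear and the energy of the noise is not counted (see also Remark \ref{rem:other}). Its efficiency is normalized to one. Because $\phi(A)\preceq A/\sigma^2$, we have
\begin{align}\label{eq:V}
r(W,A)\le\log\det(I+V/\sigma^2),\qquad V\triangleq A^{1/2}WA^{1/2}.
\end{align}

With CSIT, the covariance $S(\nu)$ may depend on the state. The power $p(\nu)=\tr S(\nu)$ obeys the average and peak constraints
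\begin{align}\label{eq:power}
E_\nu[p(\nu)]\le\Pa,\qquad p(\nu)\le\Pp\quad\forall\nu,
\end{align}
where $0<\Pa\le\Pp<\infty$. Without CSIT, $S$ is a fixed matrix with $\tr S\le\Pa$. In both cases Rx chooses $A(\nu)$. We call $\{S(\nu),A(\nu)\}$ a \emph{policy}, and write $r(\nu)$ and $Q(\nu)$ for the resulting values of (\ref{eq:rQ}).

\section{Rate and Energy Trade-off in the MIMO Fading Channel}\label{sec:region}

In each of the two cases, the R-E region is
\begin{align}\label{eq:region}
\mathcal C_{\rm R-E}=\bigcup_{\text{policies}}\big\{(R,\bar Q):\ 0\le R\le E_\nu[r(\nu)],\ 0\le\bar Q\le E_\nu[Q(\nu)]\big\},
\end{align}
and $Q_{\max}$ denotes its largest energy coordinate. The boundaries without and with CSIT are traced by the following two problems.
\begin{align*}
\mathrm{(P1)}:\ \mathop{\mathtt{Maximize}}_{S\succeq0,\ \{0\preceq A(\nu)\preceq I\}}\ &E_\nu[r(\nu)] &&\mathtt{Subject\ to}\quad E_\nu[Q(\nu)]\ge\bar Q,\quad \tr S\le\Pa;\\
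\mathrm{(P2)}:\ \mathop{\mathtt{Maximize}}_{\{S(\nu)\succeq0,\ 0\preceq A(\nu)\preceq I\}}\ &E_\nu[r(\nu)] &&\mathtt{Subject\ to}\quad E_\nu[Q(\nu)]\ge\bar Q,\quad (\ref{eq:power}).
\end{align*}
Neither problem is convex as written. However, the function
\begin{align}
f(w,w')=\log\big(1+w\,\phi(w'/w)\big)=\log\Big(1+\frac{ww'}{\sigma_A^2w'+\sigma^2w}\Big),\qquad 0\le w'\le w,
\end{align}
with $f(0,0)=0$, is jointly concave, because $w\phi(w'/w)$ is the perspective of the concave function $\phi$ \cite{Boyd}. It is also continuous and nondecreasing in both arguments. It equals the rate of a scalar channel that receives power $w$ and passes power $w'$ to the decoder. The next lemma carries this concavity over to matrices.

\begin{lemma}\label{lem:avg}
Let $(W,A)$ be a random pair with $W\succeq0$ and $0\preceq A\preceq I$. Suppose that $\bar W=E[W]$ is finite, with eigendecomposition $\sum_i\bar w_i\bar e_i\bar e_i^\dagger$. Then there are $\bar\alpha_i\in[0,1]$ such that $\bar A=\sum_i\bar\alpha_i\bar e_i\bar e_i^\dagger$ satisfies
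\begin{align*}
r(\bar W,\bar A)\ge E[r(W,A)],\qquad Q(\bar W,\bar A)=E[Q(W,A)].
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:mode}
For any $H$, $S$ and $A$, there are $p_i\ge0$ and $\alpha_i\in[0,1]$ such that the pair
\begin{align}\label{eq:eig}
S'=\sum_{i=1}^dp_iv_iv_i^\dagger,\qquad A'=\sum_{i=1}^d\alpha_iu_iu_i^\dagger
\end{align}
has the same harvested energy as $(S,A)$ and at least the same rate, with $\tr S'\le\tr S$ and $\tr A'\le\tr A$.
\end{lemma}
\begin{IEEEproof}
Both lemmas are proved in Appendix \ref{app:avg}.
\end{IEEEproof}

We call (\ref{eq:eig}) an \emph{eigenmode policy}. In terms of $q_i=\alpha_ip_i$, its rate and energy are
\begin{align}\label{eq:pq}
r=\sum_if(h_ip_i,h_iq_i),\qquad Q=\sum_ih_i(p_i-q_i),\qquad 0\le q_i\le p_i .
\end{align}
Thus (P2) is a convex problem in the variables $p_i(\nu)$ and $q_i(\nu)$.

\begin{lemma}\label{lem:dual}
Both R-E regions are compact and convex. If $0\le\bar Q<Q_{\max}$, then (P1) and (P2) have optimal solutions and zero duality gap. Their optimal dual variables exist. The one for the energy constraint satisfies $0\le\lambda^*<1/\sigma^2$, and the one for the average power constraint of (P2) is denoted by $\beta^*\ge0$.
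\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:dual}.
\end{IEEEproof}

Definition (\ref{eq:region}) presumes Gaussian inputs and one splitter setting per state. A receiver might hope to gain by predicting the next symbol from earlier outputs, and harvesting more when that symbol is likely to be strong. To cover such schemes, we define the region operationally.

Let the states $\nu_1,\nu_2,\dots$ be stationary and ergodic with the law of $\nu$, and let the noises be independent over time. States, noises and message are mutually independent, and Rx knows $\nu^n=(\nu_1,\dots,\nu_n)$. A code of length $n$ and rate $R$ carries a message $\mathsf m$ that is uniform on $\lceil e^{nR}\rceil$ values. Without CSIT, $x_t$ is a function of $\mathsf m$. With CSIT, it is a function of $(\mathsf m,\nu^n,y^{t-1})$, so feedback is allowed. In both cases, the splitter $T_t$ is any function of $(\nu^n,y^{t-1})$.

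Let $J$ be an independent index, uniform on $\{1,\dots,n\}$. We require $p(\nu)=E[\|x_J\|^2\mid\nu_J=\nu]$ to satisfy (\ref{eq:power}). The energy of the code is $E\|(I-A_J)^{1/2}H(\nu_J)x_J\|^2$. The \emph{capacity-energy region} is the closure of the set of nonnegative pairs $(R,\bar Q)$ for which there are codes of rate $R$, energy at least $\bar Q$ and vanishing error probability.

\begin{proposition}\label{prop:cap}
Both without and with CSIT, the capacity-energy region equals $\mathcal C_{\rm R-E}$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:cap}.
\end{IEEEproof}

\section{Optimal Policy for the MIMO Fading Channel}\label{sec:policy}

We now solve (P1) and (P2). The rate is zero at $\bar Q=Q_{\max}$, so we take $0\le\bar Q<Q_{\max}$.

\subsection{The Case Without CSIT}

For a dual variable $\lambda$, the contribution of one state to the Lagrangian is $r(W,A)+\lambda Q(W,A)$. Apply Lemma \ref{lem:avg} to a deterministic pair. It shows that the maximum of this contribution over $A$ is $\tr\psi_\lambda(W)$, where
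\begin{align}\label{eq:psi}
\psi_\lambda(w)=\max_{0\le\alpha\le1}\big\{\log(1+w\phi(\alpha))+\lambda(1-\alpha)w\big\}.
\end{align}
For $0\le\lambda<1/\sigma^2$, define
\begin{align}\label{eq:alpha1}
\alpha_\lambda(w)=\min\left\{1,\ \frac{2(1/\lambda-\sigma^2)}{w+2\sigma_A^2+\sqrt{w^2+4\sigma_A^2(w+\sigma_A^2)/(\lambda\sigma^2)}}\right\},
\end{align}
with the value $1$ if $\lambda=0$ or $w=\sigma_A=0$.

\begin{proposition}\label{prop:nocsit}
The maximum in (\ref{eq:psi}) is attained at $\alpha_\lambda(w)$. Problem (P1) has an optimal solution with
\begin{align}\label{eq:A1}
A^*(\nu)=\alpha_{\lambda^*}\big(H(\nu)S^*H(\nu)^\dagger\big),
\end{align}
in which $S^*$ maximizes the concave function $E_\nu[\tr\psi_{\lambda^*}(HSH^\dagger)]$ over $S\succeq0$, $\tr S\le\Pa$. If $HU$ has the law of $H$ for every unitary $U$, as in i.i.d.\ Rayleigh fading, then one can take $S^*=(\Pa/N)I$.
\end{proposition}
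\begin{IEEEproof}
See Appendix \ref{app:nocsit}.
\end{IEEEproof}

For $\sigma_A=0$, rule (\ref{eq:alpha1}) becomes $\min\{1,(1/\lambda-\sigma^2)/w\}$. The splitter then clips every eigenvalue of the received covariance at $1/\lambda^*-\sigma^2$ and harvests the excess. For a scalar channel, this is \cite[Proposition 4.1]{LZC}. For $\sigma_A>0$, the ratio solves a quadratic equation, similar to the one obtained in \cite{Hu} for a scalar channel with harvested interference.

\subsection{The Case With CSIT}

By Lemma \ref{lem:mode}, only eigenmode policies need to be considered. For dual variables $\lambda$ and $\beta$, the subproblem at one state is
\begin{align}\label{eq:sub}
\max_{\sum_ip_i\le\Pp}\ \sum_iL_{i,\beta}(p_i,\alpha_i),\qquad
L_{i,\mu}(p,\alpha)\triangleq\log\big(1+h_ip\,\phi(\alpha)\big)+\lambda(1-\alpha)h_ip-\mu p .
\end{align}
Modes with $h_i=0$ receive no power and are omitted below. For $\mu>\lambda h_1$, define
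\begin{align}
\alpha_i(\mu)&=\min\left\{1,\ \frac{\sigma}{\sigma_A}\sqrt{\frac{\mu}{\lambda h_i}-1}\right\},\label{eq:alpha2}\\
p_i(\mu)&=\left(\frac1{\mu-\lambda(1-\alpha_i(\mu))h_i}-\frac{\sigma_A^2+\sigma^2/\alpha_i(\mu)}{h_i}\right)^+,\label{eq:p2}
\end{align}
where $\alpha_i(\mu)=1$ if $\lambda\sigma_A=0$. The price of transmit power at the given state is
\begin{align}\label{eq:mu}
\mu^*=\inf\Big\{\mu>\max(\beta,\lambda h_1):\ \sum_ip_i(\mu)\le\Pp\Big\}.
\end{align}

\begin{proposition}\label{prop:csit}
Let $(\lambda,\beta)=(\lambda^*,\beta^*)$. Problem (P2) is solved by the following eigenmode policy.
\begin{itemize}
\item[1.] If $\mu^*>\lambda h_1$, which always holds when $\sigma_A>0$, then $p_i=p_i(\mu^*)$ and $\alpha_i=\alpha_i(\mu^*)$.
\item[2.] If $\mu^*=\lambda h_1$, let $q_i=(1/\mu^*-\sigma^2/h_i)^+$. Then $p_i=q_i$ and $\alpha_i=1$ for $i\ge2$, while
\begin{align*}
p_1=q_1+\theta\Big(\Pp-\sum_iq_i\Big),\qquad\alpha_1=q_1/p_1 .
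\end{align*}
Here $\theta=1$ if $\lambda h_1>\beta$. On the states with $\lambda h_1=\beta$, $\theta$ is a suitable constant in $[0,1]$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:csit}.
\end{IEEEproof}

When $\lambda>0$, the policy has the following features.
\begin{itemize}
\item If $\sigma_A=0$, the decoder sees a water-filling allocation, and only the strongest mode is ever split. For $M=N=1$, splitting occurs when $h_1$ exceeds both $\beta/\lambda$ and $(1/\lambda-\sigma^2)/\Pp$, and we recover \cite[Proposition 4.2]{LZC}.
\item If $\sigma_A>0$, an active mode is split exactly when $h_i>\frac{\mu^*}{\lambda}\cdot\frac{\sigma^2}{\sigma^2+\sigma_A^2}$, so several modes may be split at once. Such a mode carries the rate $-2\log\big(\sigma\sqrt\lambda+\sigma_A\sqrt{\mu^*/h_i-\lambda}\big)$. The constant rate in good states found in \cite{LZC} is therefore special to $\sigma_A=0$.
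\item If $d=1$, then $W$ has rank at most one, and $A=\alpha_1I$ gives the same rate and energy as $A=\alpha_1u_1u_1^\dagger$. Hence UPS achieves the capacity-energy region whenever either end has a single antenna. The same holds without CSIT.
\end{itemize}

\begin{remark}\label{rem:other}
Lemma \ref{lem:mode} holds state by state, and it does not reduce the noise power $\sigma_A^2\tr(I-A)$ that reaches the harvester. Eigenmode policies thus remain optimal in (P2) if $Q(\nu)$ is replaced by any nondecreasing function of the harvester's total input power, with or without the noise. The explicit rules above are for the model (\ref{eq:rQ}).
\end{remark}

\section{Extension and Application: Per-Antenna Power Splitting}\label{sec:antenna}

For $d\ge2$, eigenmode splitting generally needs an analog network. In this section, we study the receiver without that network, in the case with CSIT:
\begin{align*}
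\mathrm{(P3)}:\quad\text{Problem (P2) with $A(\nu)$ restricted to be diagonal.}
\end{align*}
Let $R_2(\bar Q)$ and $R_3(\bar Q)$ be the optimal values of (P2) and (P3).

\subsection{Beamforming with Uniform Power Splitting}

A simple feasible choice in (P3) is $S=pv_1v_1^\dagger$ and $A=\alpha I$. Its best rate $R_{\rm BF}(\bar Q)$ is given by Proposition \ref{prop:csit} for the scalar channel of gain $h_1(\nu)$. For a constant channel with $\Pa=\Pp=P$, it equals $f(h_1P,h_1P-\bar Q)$.

\begin{proposition}\label{prop:bf}
For $0\le\bar Q\le Q_{\max}$, we have $R_2(\bar Q)/d\le R_{\rm BF}(\bar Q)\le R_3(\bar Q)\le R_2(\bar Q)$.
\end{proposition}
\begin{IEEEproof}
Only the first inequality needs proof. Given an eigenmode policy, use one beam with $p=\sum_ip_i$ and $\alpha p=\sum_iq_i$. The transmit power is unchanged, and the energy is $h_1\sum_i(p_i-q_i)\ge\sum_ih_i(p_i-q_i)$. Since $f$ is monotone, the rate $f(h_1p,h_1\alpha p)$ is at least each of the $d$ rate terms in (\ref{eq:pq}).
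\end{IEEEproof}

\subsection{The R-E Region Within a Constant Gap}

Let $d\ge2$ and $\Pa=\Pp=P$, so that $Q_{\max}=PE_\nu[h_1]$. Let $\delta(\nu)$ be the smallest modulus of an entry of $u_1$.

\begin{proposition}\label{prop:gap}
Suppose that $\log h_d$, $\log(h_1-h_2)$ and $\log\delta$ are integrable. Then
\begin{align}
R_2(Q_{\max}-\Delta)&=d\log(1+\Delta)+O(1),\label{eq:gap2}\\
R_3(Q_{\max}-\Delta)&=\log(1+\Delta)+(d-1)\log(1+\Delta^2/P)+O(1),\label{eq:gap3}
\end{align}
uniformly in $P>0$ and $0\le\Delta\le Q_{\max}$. The implied constants depend only on the fading law, $\sigma$ and $\sigma_A$. Moreover, UPS attains (\ref{eq:gap3}). The hypothesis holds whenever $H$ has a nondegenerate Gaussian law, in particular for Rayleigh and Rician fading.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:gap}.
\end{IEEEproof}

The difference between (\ref{eq:gap2}) and (\ref{eq:gap3}) has a simple cause. When little energy may be lost, a strong beam arrives at every antenna, so every per-antenna ratio must be small. These small ratios also attenuate the weak data streams on the other modes. For $\Delta=\sqrt P$ and $P\to\infty$, we get $R_2/R_3\to d$, so the factor in Proposition \ref{prop:bf} is sharp.

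\subsection{Complexity of Optimal Per-Antenna Splitting}

If several eigenvalues are close to $h_1$, then Tx can steer the energy beam away from some antennas at little cost, and leave those antennas free for data. Deciding which antennas to avoid is a combinatorial problem, and it makes (P3) intractable in general.

\begin{proposition}\label{prop:hard}
Fix $\sigma^2=1$, any $\sigma_A\ge0$ and any $\epsilon\in(0,1)$. Consider (P3) for a constant rational $M\times M$ channel with singular values in $[1/2,1]$, and with integers $\Pa=\Pp=P$ and $\bar Q$.
\begin{itemize}
\item[1.] It is NP-hard to approximate $R_3(\bar Q)$ within a factor $M^{1-\epsilon}$.
\item[2.] Unless ${\rm NP}\subseteq{\rm BPP}$, no polynomial-time algorithm achieves this factor even when $P$ is bounded by a fixed polynomial in $M$.
\end{itemize}
Both statements hold with or without time sharing. They also hold for antenna switching, where the diagonal entries of $A$ lie in $\{0,1\}$.
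\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:hard}.
\end{IEEEproof}

On these instances $d=M$, and the formula $f(h_1P,h_1P-\bar Q)$ approximates $R_3$ within a factor $M$. Propositions \ref{prop:bf} and \ref{prop:hard} therefore determine the exponent of approximability of (P3).

\begin{remark}\label{rem:burst}
In (P3), as in \cite{LZC}, every covariance in use obeys the peak constraint. This matters. If only the mean power within a state is limited, then energy can be sent in arbitrarily short and strong bursts, as in the flexible-power time switching of \cite{ZhangHo}. Let $\alpha_0=\min\{1,\sigma^2/\sigma_A^2\}$. Given an eigenmode policy, send data with the powers $p_i'=\min\{p_i,q_i/\alpha_0\}$ and $A=\alpha_0I$. Send the remaining power along $v_1$ during a vanishing fraction of the time, with $A=0$. In the limit, the energy is at least $\sum_ih_i(p_i-\alpha_0p_i')\ge\sum_ih_i(p_i-q_i)$. The signal-to-noise ratio (SNR) of mode $i$ is at least $h_i\alpha_0p_i'/(2\sigma^2)$, while the original SNR is at most $h_i\alpha_0p_i'/\sigma^2$. With unbounded bursts, UPS is thus within $d\log2$ of capacity, and it loses nothing if $\sigma_A=0$. Eigenmode splitting reaches capacity without bursts.
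\end{remark}

\section{Conclusion}\label{sec:conclusion}

This paper has determined the capacity-energy region of the MIMO fading channel with antenna noise and a passive linear splitter, together with the policies that achieve it. For per-antenna splitters, the optimal rate has been found up to a constant for Gaussian fading laws under a per-state power limit. In the worst case, a single beam gives essentially the best approximation that can be computed efficiently. We have not treated spatially colored antenna noise. It also remains open whether the second part of Proposition \ref{prop:hard} holds under the weaker assumption ${\rm P}\ne{\rm NP}$.

\appendices

\section{Proofs of Lemmas \ref{lem:avg} and \ref{lem:mode}}\label{app:avg}

For one realization, write $W=\sum_lw_le_le_l^\dagger$ with orthonormal $e_l$ and $w_1\ge w_2\ge\cdots$. Put $a_l=e_l^\dagger Ae_l\in[0,1]$. Jensen's inequality over the spectrum of $A$ gives $e_l^\dagger\phi(A)e_l\le\phi(a_l)$. Hadamard's inequality for $I+W^{1/2}\phi(A)W^{1/2}$ in the basis $\{e_l\}$ then yields
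\begin{align}\label{eq:had}
r(W,A)\le\sum_lf(w_l,a_lw_l),\qquad\text{while}\qquad Q(W,A)=\sum_l(1-a_l)w_l .
\end{align}
Let $X=\sum_la_lw_le_le_l^\dagger$, so that $0\preceq X\preceq W$ and $Q(W,A)=\tr(W-X)$. The matrix with entries $|\bar e_i^\dagger e_l|^2$ is doubly stochastic. By the concavity of $f$,
\begin{align*}
\sum_lf(w_l,a_lw_l)=\sum_i\sum_l|\bar e_i^\dagger e_l|^2f(w_l,a_lw_l)\le\sum_if(\bar e_i^\dagger W\bar e_i,\ \bar e_i^\dagger X\bar e_i).
\end{align*}
Taking expectations and using concavity again, we get $E[r(W,A)]\le\sum_if(\bar w_i,\bar e_i^\dagger E[X]\bar e_i)$. Choose $\bar\alpha_i\in[0,1]$ with $\bar\alpha_i\bar w_i=\bar e_i^\dagger E[X]\bar e_i$. The last sum is then $r(\bar W,\bar A)$, and $Q(\bar W,\bar A)=\tr E[W-X]$. This proves Lemma \ref{lem:avg}.

For Lemma \ref{lem:mode}, let $d'$ be the rank of $H$. The matrix $W=HSH^\dagger$ is supported on the span of $u_1,\dots,u_{d'}$. Hence the vector $(u_i^\dagger Wu_i)_{i\le d'}$ is a doubly stochastic image of $(w_i)_{i\le d'}$. Birkhoff's theorem and the rearrangement inequality give
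\begin{align*}
\tr S\ge\sum_{i\le d'}v_i^\dagger Sv_i=\sum_{i\le d'}\frac{u_i^\dagger Wu_i}{h_i}\ge\sum_{i\le d'}\frac{w_i}{h_i}.
\end{align*}
Take $p_i=w_i/h_i$ and $\alpha_i=a_i$ for $i\le d'$, and $p_i=\alpha_i=0$ otherwise. The claims follow from (\ref{eq:had}) and $\sum_la_l=\tr A$.

\section{Proof of Lemma \ref{lem:dual}}\label{app:dual}

Convexity follows by applying Lemma \ref{lem:avg}, at each state, to a mixture of two policies. The regions are bounded because $Q\le h_1\Pp$ and $r\le h_1\Pp/\sigma^2$.

To prove closedness with CSIT, take a sequence of eigenmode policies whose mean rates and energies converge. The variables $(p_i(\nu),q_i(\nu))$ are uniformly bounded, so a subsequence converges weakly in $L^2$. By Mazur's lemma, convex combinations of its tails converge in $L^2$, and a subsequence of these converges almost surely. The limit satisfies (\ref{eq:power}). By (\ref{eq:pq}), concavity and dominated convergence, it attains the limiting energy and at least the limiting rate.

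Without CSIT, first pass to a subsequence along which the covariances converge to some $S$. The gradients of $r$ and $Q$ with respect to $W$ have operator norms at most $1/\sigma^2$ and $1$, uniformly in $A$. So all the covariances may be replaced by $S$ without changing the limits. By Lemma \ref{lem:avg}, the splitting matrices may be taken diagonal in a fixed eigenbasis of $HSH^\dagger$. The rate is concave and the energy is affine in their diagonal entries, and the preceding argument applies.

Compactness gives optimal solutions. By the mixture argument, the optimal value is concave in $\bar Q$ for (P1), and in $(\bar Q,\Pa)$ for (P2). It is monotone in each parameter, and it is finite near any point with $\bar Q<Q_{\max}$ and $\Pa>0$. A supergradient at that point provides nonnegative optimal dual variables with zero duality gap \cite{Boyd}. In particular, every optimal policy maximizes the Lagrangian.

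Finally, the optimal rate is positive, since an energy-maximizing covariance with $A=\alpha I$ is feasible for small $\alpha>0$. By (\ref{eq:V}), $r<\tr(AW)/\sigma^2$ whenever $r>0$. If $\lambda^*\ge1/\sigma^2$, then replacing $A$ by $0$ would strictly increase the Lagrangian of an optimal policy, which is impossible.

\section{Proof of Proposition \ref{prop:cap}}\label{app:cap}

\emph{Converse.} Let $\mathcal F_t$ be generated by $(\nu^n,y^{t-1})$, and put $W_t=H(\nu_t)E[x_tx_t^\dagger\mid\mathcal F_t]H(\nu_t)^\dagger$. Given $\mathcal F_t$, the matrix $T_t$ is fixed. The noise $T_tz_{A,t}+z_t$ is then Gaussian with covariance $Z_t=\sigma_A^2T_tT_t^\dagger+\sigma^2I$, and it is independent of $(\mathsf m,x_t)$. Hence $y_t$ has conditional second moment $T_tW_tT_t^\dagger+Z_t$. The Gaussian law maximizes entropy for a given second moment, so
\begin{align*}
I(\mathsf m;y_t\mid\mathcal F_t)\le E\big[\log\det(T_tW_tT_t^\dagger+Z_t)-\log\det Z_t\big]=E[r(W_t,A_t)].
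\end{align*}
Fano's inequality and the chain rule give $R\le E[r(W_J,A_J)]+o(1)$. The energy of the code equals $E[Q(W_J,A_J)]$.

Let $S(\nu)=E[x_Jx_J^\dagger\mid\nu_J=\nu]$. It satisfies (\ref{eq:power}), and $E[W_J\mid\nu_J=\nu]=H(\nu)S(\nu)H(\nu)^\dagger$. Without CSIT, stationarity makes $x_J$ independent of $\nu_J$, so $S(\nu)$ is constant. Now apply Lemma \ref{lem:avg} to the conditional law of $(W_J,A_J)$ given $\nu_J=\nu$. This produces a policy $\{S(\nu),\bar A(\nu)\}$ with the energy of the code and with rate at least $R-o(1)$. Since $\mathcal C_{\rm R-E}$ is closed, the converse follows.

\emph{Achievability.} Fix a policy and $\eta\in(0,1/2)$. Draw the codeword symbols $s_t$ independently from $\mathcal{CN}(0,(1-\eta)I)$. Send $x_t=S(\nu_t)^{1/2}s_t$, and use $T_t=A(\nu_t)^{1/2}$. The channel from $s_t$ to $y_t$ is an ergodic Gaussian fading channel whose state is known at Rx. By the usual random coding theorem \cite{Telatar}, \cite{BPS}, the mean error probability vanishes if $0<R<E_\nu[r((1-\eta)W,A)]$.

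For each $t$, let $\Sigma_t$ be the average of $s_ts_t^\dagger$ over the codewords. By Chebyshev's inequality, $(1-2\eta)I\preceq\Sigma_t\preceq I$ holds for all $t\le n$ with probability $1-O(ne^{-nR})$. So there are codebooks with this property and with vanishing error probability. They satisfy (\ref{eq:power}) and have energy at least $(1-2\eta)E_\nu[Q(\nu)]$. Let $\eta\to0$. The points with $R>0$ are dense in $\mathcal C_{\rm R-E}$, which completes the proof.

\section{Proof of Proposition \ref{prop:nocsit}}\label{app:nocsit}

For $w>0$, the function maximized in (\ref{eq:psi}) has derivative
\begin{align*}
\frac{w\sigma^2}{(\alpha\sigma_A^2+\sigma^2)\big(\alpha(w+\sigma_A^2)+\sigma^2\big)}-\lambda w .
\end{align*}
This is strictly decreasing in $\alpha$, and it is positive at $\alpha=0$ because $\lambda<1/\sigma^2$. If $\lambda=0$, it stays positive. Otherwise it vanishes at the positive root of
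\begin{align*}
\sigma^{-2}\sigma_A^2(w+\sigma_A^2)\alpha^2+(w+2\sigma_A^2)\alpha=1/\lambda-\sigma^2,
\end{align*}
which is the fraction in (\ref{eq:alpha1}). So $\alpha_\lambda(w)$ is the unique maximizer.

Take any optimal solution of (P1), with covariance $S^*$. By Lemma \ref{lem:avg}, we may assume that $A(\nu)$ is diagonal in an eigenbasis of $W(\nu)$. The solution maximizes the Lagrangian. Hence, almost surely, its ratio on each eigenvalue $w>0$ is $\alpha_{\lambda^*}(w)$. Ratios on zero eigenvalues have no effect, so (\ref{eq:A1}) is optimal. For the same reason, $S^*$ maximizes $E_\nu[\tr\psi_{\lambda^*}(HSH^\dagger)]$. This function is concave, since $\tr\psi_\lambda(W)=\max_A\{r+\lambda Q\}$ is concave in $W$ by Lemma \ref{lem:avg}.

In the unitarily invariant case, the covariance $US^*U^\dagger$ with rule (\ref{eq:A1}) has the same mean rate and energy for every unitary $U$. Take $U$ Haar distributed, and apply Lemma \ref{lem:avg} at each state. We obtain an optimal solution with covariance $(\tr S^*/N)I$. Raising it to $(\Pa/N)I$ reduces neither rate nor energy, and the previous paragraph applies to this solution.

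\section{Proof of Proposition \ref{prop:csit}}\label{app:csit}

By Lemmas \ref{lem:mode} and \ref{lem:dual}, there is an optimal eigenmode policy, and it solves (\ref{eq:sub}) at almost every state. We therefore determine all solutions of (\ref{eq:sub}). Since $\mu^*\ge\beta$, every feasible point satisfies
\begin{align}\label{eq:weak}
\sum_iL_{i,\beta}(p_i,\alpha_i)\le\sum_i\sup_{p\ge0,\ 0\le\alpha\le1}L_{i,\mu^*}(p,\alpha)+(\mu^*-\beta)\Pp .
\end{align}
Equality holds if and only if each $(p_i,\alpha_i)$ maximizes $L_{i,\mu^*}$ and
\begin{align}\label{eq:slack}
(\mu^*-\beta)\Big(\Pp-\sum_ip_i\Big)=0 .
\end{align}

Let $\mu>\lambda h_1$ and $c=\mu/h_i-\lambda>0$. The choice $\alpha=0$, $p>0$ makes $L_{i,\mu}$ negative, so it is not optimal. For $\alpha>0$, use the SNR $s=h_ip\,\phi(\alpha)$ as a variable in place of $p$. Then
\begin{align*}
L_{i,\mu}=\log(1+s)-\kappa(\alpha)s,\qquad
\kappa(\alpha)=(c+\lambda\alpha)\Big(\sigma_A^2+\frac{\sigma^2}\alpha\Big)=c\sigma_A^2+\lambda\sigma^2+\lambda\sigma_A^2\alpha+\frac{c\sigma^2}\alpha .
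\end{align*}
The unique minimizer of $\kappa$ on $(0,1]$ is (\ref{eq:alpha2}). The best $s$ is then $(1/\kappa-1)^+$, which gives (\ref{eq:p2}). This maximizer is unique, apart from the irrelevant value of $\alpha$ when $p=0$. Each $p_i(\mu)$ is continuous and vanishes for large $\mu$, so $\mu^*$ is finite.

\emph{Case I: $\mu^*>\lambda h_1$.} By continuity, $\sum_ip_i(\mu^*)\le\Pp$, with equality if $\mu^*>\beta$. Thus (\ref{eq:slack}) holds, and the stated point is the only solution of (\ref{eq:sub}).

This case always occurs if $\lambda=0$, because then $p_1(\mu)\to\infty$ as $\mu\downarrow0$. It also always occurs if $\lambda\sigma_A>0$. Indeed, as $\mu\downarrow\lambda h_1$, mode $1$ has $c\to0$, $\alpha_1\to0$ and $\kappa\to\lambda\sigma^2<1$. Hence $p_1=(1-\kappa)/(h_1(c+\lambda\alpha_1))\to\infty$.

\emph{Case II: $\mu^*=\lambda h_1$.} Here $\sigma_A=0$ and $\lambda>0$. With $q=\alpha p$,
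\begin{align*}
L_{i,\mu^*}=\log(1+h_iq/\sigma^2)-\mu^*q-\lambda(h_1-h_i)(p-q).
\end{align*}
The maximizers have $q=q_i$. They have $p=q_i$ if $h_i<h_1$, and any $p\ge q_i$ if $h_i=h_1$. Taking the limit in (\ref{eq:mu}) shows that $\sum_iq_i\le\Pp$, so equality in (\ref{eq:weak}) can be attained. The excess $\sum_i(p_i-q_i)$ may be moved to mode $1$ without changing rate, energy or power. If $\lambda h_1>\beta$, then (\ref{eq:slack}) forces $\theta=1$. On the states with $\lambda h_1=\beta$, the gain $h_1$ is constant, so the excess affects (P2) only through its expectation. A constant $\theta\in[0,1]$ reproduces the expectation of the optimal policy.

\section{Proof of Proposition \ref{prop:gap}}\label{app:gap}

We use the following inequalities, valid for $a\ge0$ and $c>0$:
\begin{align}\label{eq:elem}
|\log(1+ca)-\log(1+a)|\le|\log c|,\qquad
0\le2\log(1+a)-\log(1+a^2)\le\log2 .
\end{align}
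Define the energy loss at a state as
\begin{align}\label{eq:loss}
\ell=h_1P-Q=h_1(P-\tr S)+\tr\big((h_1I-H^\dagger H)S\big)+\tr(AW).
\end{align}
The three terms are nonnegative, and the energy constraint reads $E_\nu[\ell]\le\Delta$.

\emph{Upper bounds.} The matrix $V$ in (\ref{eq:V}) has rank at most $d$ and trace at most $\ell$. So $r\le d\log(1+\ell/\sigma^2)$, and Jensen's inequality gives the upper bound in (\ref{eq:gap2}).

Now let $A$ be diagonal. Put $\Pi=I-u_1u_1^\dagger$ and $g=h_1/(h_1-h_2)$. From (\ref{eq:loss}) and $\tr W\ge h_1P-\ell$,
\begin{align*}
\tr(\Pi W)=\sum_{i\ge2}h_iv_i^\dagger Sv_i\le(g-1)\ell,\qquad u_1^\dagger Wu_1\ge h_1P-g\ell .
\end{align*}
The triangle inequality for the seminorm $\xi\mapsto(\xi^\dagger W\xi)^{1/2}$ shows that, for each antenna $j$,
\begin{align*}
\sqrt{W_{jj}}\ge\delta\sqrt{u_1^\dagger Wu_1}-\sqrt{\tr(\Pi W)} .
\end{align*}
If $\ell\le\delta^2h_1P/(16g)$, this gives $W_{jj}\ge\delta^2h_1P/4$. Since $A_{jj}W_{jj}\le\ell$, we obtain $\|A\|\le16g\ell/(\delta^2h_1P)$. For larger $\ell$ this bound exceeds one, so it holds in all cases.

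On the subspace $\{\xi:A^{1/2}\xi\perp u_1\}$, which has codimension at most one, $\xi^\dagger V\xi\le\|A\|\tr(\Pi W)\|\xi\|^2$. By the Courant--Fischer theorem, the second eigenvalue of $V$ is at most $\|A\|\tr(\Pi W)$. Therefore
\begin{align*}
r\le\log\Big(1+\frac\ell{\sigma^2}\Big)+(d-1)\log\Big(1+\frac{16g^2}{\delta^2h_1\sigma^2}\cdot\frac{\ell^2}P\Big).
\end{align*}
The logarithms of $h_1$, $g$ and $\delta$ are integrable. By (\ref{eq:elem}), the right side differs from the concave function $\log(1+\ell)+2(d-1)\log(1+\ell/\sqrt P)$ by at most an integrable function of the state alone. Jensen's inequality and (\ref{eq:elem}) give the upper bound in (\ref{eq:gap3}).

\emph{Lower bounds.} Let $\tau=\Delta/E_\nu[h_1]\le P$ and $\sigma_0^2=\sigma_A^2+\sigma^2$, so that $\phi(\alpha)\ge\alpha/\sigma_0^2$. In both constructions below, mode $1$ receives the part of $P$ that is not assigned to the other modes.

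For (P2), take $q_i=\tau/d$ for all $i$, and $p_i=q_i$ for $i\ge2$. Then $\ell=h_1\tau$, and every mode has SNR at least $h_d\tau/(d\sigma_0^2)$.

For (P3), take $A=\frac\tau{2P}I$, and $p_i=\tau/(2d)$ for $i\ge2$. Then $\ell\le h_1\tau$. Mode $1$ has SNR at least $h_1\tau/(4\sigma_0^2)$, and every other mode has SNR at least $h_d\tau^2/(4dP\sigma_0^2)$. The lower bounds follow from (\ref{eq:elem}).

\emph{Gaussian fading.} In i.i.d.\ Rayleigh fading, $u_1$ is uniform on the sphere up to a phase. The joint density of the $h_i$ is a polynomial times a decaying exponential \cite{Telatar}. Hence the three logarithms are integrable. Any nondegenerate Gaussian density is bounded by a constant multiple of an i.i.d.\ Rayleigh density of large enough variance, so integrability carries over.

\section{Proof of Proposition \ref{prop:hard}}\label{app:hard}

We use the following theorem of Zuckerman \cite{Zuckerman}, which derandomizes a result of H{\aa}stad \cite{Hastad}: for every $\epsilon>0$, it is NP-hard to approximate the clique number of an $n$-vertex graph, or equivalently its independence number, within a factor $n^{1-\epsilon}$.

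The reduction has two steps. The first turns a system of linear equations into a channel. The second turns a graph into a system of linear equations. The second step packs tuples of constraints into single equations, an idea taken from hardness proofs for maximum satisfiable linear subsystems; see \cite{FR}, \cite{NR}. We give it in full because we need a version that tolerates approximate solutions.

\subsection{From Linear Equations to a Channel}

Let $C\in\mathbb Z^{m\times n}$ and $b\in\mathbb Z^m$. Let $B\ge1$ be an integer with $|b_j|+\sum_i|C_{ji}|\le B$ for all $j$. Put
\begin{align*}
M=m+n+1,\quad L=3MB,\quad\Delta=M^3,\quad P=256M\Delta^2L^2,\quad\bar Q=P-\Delta/M .
\end{align*}
Let $\omega_1$ be the largest number of equations of $Cx=b$ satisfied by one $x\in\{0,1\}^n$. Let $\omega_2$ be the largest number satisfied to within $1/2$ by one $x\in\mathbb R^n$ with $\|x\|\le4L$. We construct a channel for which
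\begin{align}\label{eq:sandwich}
\omega_1\log\Big(1+\frac M{6(1+\sigma_A^2)}\Big)\le R_3(\bar Q)\le(\omega_2+2n+3)\log(1+\Delta)+1 .
\end{align}

Define
\begin{align*}
\tilde C=\begin{bmatrix}C\\I_n\\0\end{bmatrix}\in\mathbb Z^{M\times n},\qquad
\tilde b=\begin{bmatrix}b\\0\\L\end{bmatrix}\in\mathbb Z^M,\qquad\rho(x)=\tilde b-\tilde Cx .
\end{align*}
Let $\Pi_2$ be the orthogonal projector onto the range of $\tilde C$, and let $u=(I-\Pi_2)\tilde b$. The last entry of $u$ is $L$, and $\|u\|\le\|\tilde b\|\le2L$. Put $\Pi_1=uu^\dagger/\|u\|^2$, $\Pi_3=I-\Pi_1-\Pi_2$, and
\begin{align*}
H=\Pi_1+(1+\Delta/P)^{-1}\Pi_2+\tfrac12\Pi_3 .
\end{align*}
This matrix is rational, has singular values in $[1/2,1]$, and is computable in polynomial time. Since $\tr S=\tr(H^{-2}W)$, the loss $\ell=P-Q$ equals
\begin{align}\label{eq:loss2}
\ell=(P-\tr S)+\eta\tr(\Pi_2W)+3\tr(\Pi_3W)+\tr(AW),
\end{align}
where $\eta=(1+\Delta/P)^2-1\in[2\Delta/P,3\Delta/P]$. The energy constraint is $E_\nu[\ell]\le\Delta/M$, where the expectation accounts for time sharing.

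\emph{Lower bound.} Let $x\in\{0,1\}^n$ satisfy $\omega_1$ equations, and let $\rho=\rho(x)$. Let $A$ be diagonal, with ones at the indices of these equations and zeros elsewhere. Then $A\rho=0$ and $\Pi_3\rho=0$. The first $M-1$ entries of $\rho$ have modulus at most $B$, and $\Pi_2$ annihilates the last coordinate vector. Hence $\|\Pi_2\rho\|^2\le MB^2\le\|\rho\|^2/(9M)$. Take
\begin{align*}
W=q\,\frac{\rho\rho^\dagger}{\|\rho\|^2}+\frac M6A,\qquad S=H^{-1}WH^{-1},
\end{align*}
with $q\in[0,P]$ chosen so that $\tr S=P$. This is possible because $I\preceq H^{-2}\preceq4I$ and $P\ge M^2$. By (\ref{eq:loss2}),
\begin{align*}
\ell\le\frac{3\Delta}{9M}+4\cdot\frac M6\cdot M=\frac\Delta M .
\end{align*}
Moreover, $\phi(A)W=\frac M{6(1+\sigma_A^2)}A$. This proves the lower bound in (\ref{eq:sandwich}), using only antenna switching and no time sharing.

\emph{Upper bound.} Consider first a pair $(S,A)$ with $\tr S\le P$, $A$ diagonal and $\ell\le\Delta$. By (\ref{eq:loss2}),
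\begin{align*}
\tr(\Pi_2W)\le P/2,\qquad\tr(\Pi_3W)\le\Delta,\qquad\tr(AW)\le\Delta,\qquad P-\Delta\le\tr W\le P .
\end{align*}
Therefore $\gamma\triangleq\tr(\Pi_1W)\ge P/2-2\Delta\ge P/4$. The vector $w=Wu/\gamma$ satisfies $\Pi_1w=u$. The Cauchy--Schwarz inequality gives
\begin{align}\label{eq:cs}
ww^\dagger\preceq\frac{\|u\|^2}\gamma W\preceq\frac{16L^2}PW=\frac W{16M\Delta^2}.
\end{align}
In particular, $\|w\|\le4L$ and $\|\Pi_3w\|\le1/4$.

Let $\mathcal T=\{j:A_{jj}>1/(M\Delta)\}$. For $j\in\mathcal T$ we have $W_{jj}\le M\Delta^2$, so $|w_j|\le1/4$ by (\ref{eq:cs}). The vector $w-\Pi_3w=u+\Pi_2w$ equals $\rho(x)$ for some $x\in\mathbb C^n$. This $x$ satisfies $\|x\|\le\|\rho(x)\|\le4L$, and $|\rho_j(x)|\le1/2$ for all $j\in\mathcal T$. Its real part has the same two properties. Hence $|\mathcal T|\le\omega_2+n+1$.

The vectors $\xi$ that vanish on $\mathcal T$ and satisfy $(\Pi_1+\Pi_2)A^{1/2}\xi=0$ form a subspace of codimension at most $|\mathcal T|+n+1$. On this subspace,
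\begin{align*}
\xi^\dagger V\xi\le\tr(\Pi_3W)\,\|A^{1/2}\xi\|^2\le\|\xi\|^2/M .
\end{align*}
So at most $\omega_2+2n+2$ eigenvalues of $V$ exceed $1/M$, and none exceeds $\tr V\le\Delta$. By (\ref{eq:V}),
\begin{align*}
r\le(\omega_2+2n+2)\log(1+\Delta)+1 .
\end{align*}

For a pair with $\ell>\Delta$, we have $r\le M\log(1+\ell)\le(M\ell/\Delta)\log(1+\Delta)$. Since $\ell\ge0$ and $E_\nu[\ell]\le\Delta/M$, such pairs add at most $\log(1+\Delta)$ to the mean rate. This proves (\ref{eq:sandwich}) for every variant named in the proposition.

\subsection{From a Graph to Linear Equations}

Let $G$ be a graph on $\{1,\dots,n\}$, $n\ge2$, with independence number $\iota$. Fix an integer $k>4/\epsilon$. Define $2n$ affine forms by $F_i(x)=x_i-1$ and $F_{n+i}(x)=x_i$ for $1\le i\le n$. To each vertex $v$, attach the index set
\begin{align*}
\mathcal J(v)=\{v\}\cup\{n+v':\ v'\text{ is adjacent to }v\}.
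\end{align*}
Number the $m=n^k$ ordered $k$-tuples of vertices from $1$ to $m$. Let $\mathcal J_j$ be the union of the sets $\mathcal J(v)$ over the vertices of tuple $j$. The $j$th equation is
\begin{align}\label{eq:system}
\sum_{l\in\mathcal J_j}c_{jl}F_l(x)=0,
\end{align}
with positive integers $c_{jl}$ chosen below. The indicator vector of a largest independent set satisfies the equation of every tuple drawn from that set. So $\omega_1\ge\iota^k$.

Given $x\in\mathbb R^n$, call an index $l$ \emph{violated} if $|F_l(x)|\ge1/2$. The inequalities $|x_v-1|<1/2$ and $|x_v|<1/2$ are incompatible. Hence the vertices $v$ for which $\mathcal J(v)$ has no violated index form an independent set, and at most $\iota^k$ equations have no violated index. Call an equation \emph{spurious} at $x$ if it has a violated index and yet holds to within $1$. We bound the number of spurious equations for two choices of coefficients.

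\emph{Deterministic choice.} Let $c_{jl}=(5n)^{jl}$ and $B=3n(5n)^{2mn}$. These numbers have polynomially many bits. Suppose that equation $j$ is spurious. Its largest term, with index $l$ say, has modulus $\tau\ge5n/2\ge2$. The sum of the other terms has modulus at least $\tau-1\ge\tau/2$. So one of them, with index $l'\ne l$, has modulus at least $\tau/(4n)$. Thus
\begin{align*}
1\le(5n)^{j(l-l')}\,\frac{|F_l(x)|}{|F_{l'}(x)|}\le4n .
\end{align*}
For given $x$ and $(l,l')$, at most one $j$ can satisfy this. Hence there are at most $4n^2$ spurious equations at any $x$, and
\begin{align}\label{eq:omega}
\iota^k\le\omega_1,\qquad\omega_2\le\iota^k+4n^2 .
\end{align}

\emph{Random choice.} Let the $c_{jl}$ be independent and uniform on $\{5,10,\dots,5m\}$, and let $B=15mn$. Then $P=O(M^{13})$. Fix $x$ and an equation with a violated index $l$. Given the other coefficients, the possible values of the left side of (\ref{eq:system}) are at least $5/2$ apart. So the equation is spurious with probability at most $1/m$, independently of the other equations. The probability of $s$ or more spurious equations at $x$ is therefore at most $\binom msm^{-s}\le1/s!$.

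Round every $x$ with $\|x\|\le4L$ to the grid of spacing $1/(10mn)$. This changes the left side of (\ref{eq:system}) by at most $1/2$, and it produces only $M^{O(n)}$ points. By the union bound, (\ref{eq:omega}) fails with probability at most $M^{O(n)}/(4n^2)!$. This tends to zero as $n\to\infty$, since $M\le2n^k$ and $k$ is fixed.

\subsection{Completion of the Proof}

By (\ref{eq:sandwich}) and (\ref{eq:omega}), there are constants $c,c'>0$, depending only on $\sigma_A$, such that
\begin{align*}
c\,\iota^k\log M\le R_3(\bar Q)\le c'n^2\iota^k\log M .
\end{align*}
An estimate of $R_3(\bar Q)$ within a factor $M^{1-\epsilon}$ thus gives $\iota^k$ within a factor $O(n^{2+k(1-\epsilon)})$. Taking $k$th roots gives $\iota$ within a factor $O(n^{1-\epsilon+2/k})$, which is less than $n^{1-\epsilon/2}$ for large $n$. By Zuckerman's theorem, the deterministic choice proves part 1, and the random choice proves part 2.

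\end{document}
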